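\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RB}{\R_{\mathrm{Bohr}}}
\newcommand{\Rq}{\overline{\R}}
\newcommand{\CAP}{C_{\mathrm{AP}}(\R)}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\blg}{\mathfrak{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\title{The Configuration Space of Loop Quantum Cosmology:\\ A Short Proof}
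\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restrict the parallel transports along piecewise analytic paths in $\R^3$ to the line of homogeneous isotropic $SU(2)$-connections. Fleischhack showed that their matrix entries generate the $C^\ast$-algebra $C_0(\R)+\CAP$, whose spectrum is a twisted sum of $\R$ and its Bohr compactification.

We give a short, self-contained proof. The Liouville--Green analysis of the earlier proofs is replaced by one application of the product rule, modelled on Kato's proof of the adiabatic theorem. The same comparison supplies the functions needed for the reverse inclusion, so that no transport along a curved path has to be computed. As by-products, we obtain an explicit error bound and show that the transport along an analytic edge is almost periodic only if the edge is straight.
\end{abstract}

\section{Introduction}

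Loop quantum cosmology is meant to describe a symmetric sector of loop quantum gravity \cite{BoKa}. A first test of this idea concerns the configuration spaces. Classically, the spatially flat, homogeneous isotropic connections form a line $\{cA_\ast\mid c\in\R\}$ in the space $\A$ of all connections. Quantization replaces both spaces by spectra of $C^\ast$-algebras of parallel transports, and one wants the inclusion to survive this step.

Straight paths alone give the algebra $\CAP$ of almost periodic functions of $c$, and for this choice the inclusion does not extend continuously \cite{BF}. Fleischhack \cite{F1} proved that an embedding is obtained precisely by restricting the full algebra to the line. His main theorem identifies the restricted algebra and its spectrum as
\[
C_0(\R)+\CAP \qquad\text{and}\qquad \R\sqcup\RB .
\]
The proof in \cite{F1} has three parts:
\begin{enumerate}
\item To see that every transport lies in the sum, the transport equation is turned into a scalar equation of second order. After rotating and subdividing the path, Olver's Liouville--Green theorem in the complex domain is applied. The fundamental solutions are then matched to the initial values and estimated factor by factor.
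\item To see that the whole sum is generated, the equation is solved for helices, and the frequencies of the solutions are compared.
\item The sum is shown to be direct and closed, and its spectrum is taken from \cite{F2}.
\end{enumerate}
The only other derivation of the asymptotics that we know, by Brunnemann and Koslowski \cite{BK}, also uses the scalar equation and the Liouville--Green method. It gives expansions to all orders in $1/c$.

Here we keep the equation in its first-order, unitary form. It then describes a spin in a magnetic field of strength $c$ that points along the tangent of the path, and $|c|\to\infty$ is the adiabatic limit. We compare the transport $g_c$ with a function $w_c$ that is periodic in $c$. The first two parts of the proof reduce to two facts about $g_c-w_c$:
\begin{itemize}
\item It tends to zero as $|c|\to\infty$. This follows from a single identity, equation \eqref{eq:key}.
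\item For a curved path and fixed $c$, it is not identically zero along the path, because $g_c$ and $w_c$ solve different differential equations.
\end{itemize}
For the third part, we realize $\R\sqcup\RB$ as a closed subset of a product of two compact spaces.

The comparison method is classical. The function $w_c$ and the use of a commutator equation go back to Kato \cite{Kato}. Solving that equation only approximately, which we do for paths whose velocity has zeros, is the idea of Avron and Elgart \cite{AE}. A related correspondence between curves and driven spins appears for rolling spheres in \cite{RB}. Our contribution is to apply this method to the present problem and to draw both inclusions from it. We do not invoke any adiabatic theorem, nor any result of \cite{F1,F2}. The external tools are Gelfand duality, the Stone--Weierstra\ss\ theorem, the basic properties of $\RB$, and the elementary theory of linear differential equations.

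\medskip\noindent
The paper is organized as follows:
\begin{itemize}
\item Section \ref{sec:top} contains the topology: the general embedding criterion of \cite{F1}, and the space $\R\sqcup\RB$ with its continuous functions.
\item Section \ref{sec:main} contains the comparison and the main result, Theorem \ref{thm:main}.
\item Section \ref{sec:appl} derives the two by-products. The second one answers a question left open in \cite{BF,F1}.
\end{itemize}
A reader who knows the spectrum of $C_0(\R)+\CAP$ may look at Definition \ref{def:Rq} and then go to Section \ref{sec:main}.

\section{Spectra and Their Mappings}\label{sec:top}

\subsection{Embedding Criterion}

The following criterion of \cite{F1} (see also \cite{F3}) explains why one studies the restricted algebra. It is a direct consequence of Gelfand duality, and we include the argument for completeness.

\begin{notation}
For $i=1,2$, we denote by
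\begin{itemize}
\item $\alg_i$ a unital $C^\ast$-algebra of bounded functions on a set $S_i$;
\item $\widetilde a\in C(\spec\alg_i)$ the Gelfand transform of $a\in\alg_i$;
\item $\iota_i:S_i\to\spec\alg_i$ the evaluation map, so that $\widetilde a\circ\iota_i=a$.
\end{itemize}
For a map $\sigma:S_1\to S_2$, we put $\sigma^\ast a:=a\circ\sigma$.
\end{notation}

Since $\sigma^\ast$ is a contractive $\ast$-homomorphism, the following holds for every set $\blg_2$ that generates $\alg_2$: the closure of $\sigma^\ast\alg_2$ is the $C^\ast$-algebra generated by $\sigma^\ast\blg_2$. Thus the conditions below can be checked on generators.

\begin{proposition}\label{prop:lift}
There is a continuous $\overline\sigma:\spec\alg_1\to\spec\alg_2$ with $\overline\sigma\circ\iota_1=\iota_2\circ\sigma$ iff $\sigma^\ast\alg_2\subseteq\alg_1$. In that case $\overline\sigma$ is unique. It is injective, hence a homeomorphism onto its image, iff $\sigma^\ast\alg_2$ is dense in $\alg_1$.
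\end{proposition}

\begin{proof}
If $\sigma^\ast\alg_2\subseteq\alg_1$, take $\overline\sigma(\chi):=\chi\circ\sigma^\ast$. Conversely, given $\overline\sigma$ and $a\in\alg_2$, the continuous function $\widetilde a\circ\overline\sigma$ equals $\widetilde b$ for some $b\in\alg_1$. Composing with $\iota_1$ gives $\sigma^\ast a=b$.

If $\widetilde b$ vanishes on $\iota_1(S_1)$, then $b=0$. So $\iota_1(S_1)$ is dense by Urysohn's lemma, and $\overline\sigma$ is unique. Finally, $\chi\mapsto\chi\circ\sigma^\ast$ is injective iff the Gelfand transforms of the elements of $\sigma^\ast\alg_2$ separate the points of the compact space $\spec\alg_1$. By Stone--Weierstra\ss, this is equivalent to denseness.
\end{proof}

\subsection{Twisted Sum}

Let $\CAP$ be the uniformly closed span of the functions $c\mapsto\e^{\I\lambda c}$ with $\lambda\in\R$. We recall from \cite[Section 1.8]{Rudin} that the Bohr compactification $\RB$ is a compact Hausdorff abelian group. It comes with a continuous injective homomorphism $\iota:\R\to\RB$ with dense image, and $f\mapsto f\circ\iota$ maps $C(\RB)$ isomorphically onto $\CAP$.

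\begin{definition}\label{def:Rq}
Let $\R\cup\{\infty\}$ be the one-point compactification of $\R$, and let $j(c):=(c,\iota(c))$ for $c\in\R$. We define the subspace
\[
\Rq\;:=\;j(\R)\,\cup\,\bigl(\{\infty\}\times\RB\bigr)\;\subseteq\;(\R\cup\{\infty\})\times\RB ,
\]
and write $p$ and $q$ for its projections to the first and the second factor.
\end{definition}

As a set, $\Rq$ is $\R\sqcup\RB$. Its topology is generated by the preimages of open sets under $p$ and $q$. These are
\[
V\sqcup\varnothing,\qquad (\R\setminus C)\sqcup\RB,\qquad \iota^{-1}(W)\sqcup W
\]
with $V\subseteq\R$ open, $C\subseteq\R$ compact and $W\subseteq\RB$ open. This is exactly the \textbf{$\iota$-twisted sum} of \cite{F1,F2}. The next statement is known; see \cite{F2}, which credits the case of $\R$ to Grigoryan and Tonev. The product description makes its proof short.

\begin{proposition}\label{prop:space}
The space $\Rq$ is compact Hausdorff, and $F\mapsto F\circ j$ is an isometric $\ast$-isomorphism from $C(\Rq)$ onto $C_0(\R)+\CAP$. The sum is direct as a sum of vector spaces, and $C_0(\R)$ corresponds to the functions that vanish on $\{\infty\}\times\RB$.
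\end{proposition}

\begin{proof}
\begin{itemize}
\item The complement $\{(c,x)\mid c\in\R,\ x\neq\iota(c)\}$ of $\Rq$ is open. Hence $\Rq$ is compact.

\item Let $N$ be the set of all $x$ such that $(\infty,x)$ lies in the closure of $j(\R)$. It is closed, and it is nonempty because the sequence $j(1),j(2),\dots$ has a cluster point. If a net $j(c_\alpha)$ tends to $(\infty,x)$, then $j(c_\alpha+d)$ tends to $(\infty,x+\iota(d))$. So $N$ is invariant under the dense subgroup $\iota(\R)$, whence $N=\RB$. Thus $j(\R)$ is dense in $\Rq$, and $F\mapsto F\circ j$ is isometric.

\item Given $F\in C(\Rq)$, put $f:=F(\infty,\cdot)$ and $H:=F-f\circ q$. Then $H$ vanishes on $\{\infty\}\times\RB$. For $\varepsilon>0$, the set $\{|H\circ j|\geq\varepsilon\}$ is therefore the image under $p$ of the compact set $\{|H|\geq\varepsilon\}$. Hence $H\circ j\in C_0(\R)$, and $F\circ j=H\circ j+f\circ\iota$ lies in the sum.

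\item Conversely, let $h\in C_0(\R)$ and $f\in C(\RB)$, and put $h(\infty):=0$. Then $h+f\circ\iota=F\circ j$ for $F:=h\circ p+f\circ q$. Since $F(\infty,\cdot)=f$, the sum determines $f$, and the remaining claims follow.\qedhere
\end{itemize}
\end{proof}

\section{Configuration Space for Homogeneous Isotropic Connections}\label{sec:main}

\subsection{Setting}

Let $\A$ be the set of smooth $\su(2)$-valued one-forms on $\R^3$. The parallel transport of $A\in\A$ along $\gamma:[0,T]\to\R^3$ is $g(T)$, where $\dot g=-A(\dot\gamma)\,g$ and $g(0)=\one$. As in \cite{BF,F1}, let
\[
A_\ast=\tau_1\,\dd x+\tau_2\,\dd y+\tau_3\,\dd z,\qquad
\tau_1=\begin{pmatrix}0&-\I\\-\I&0\end{pmatrix},\quad
\tau_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\tau_3=\begin{pmatrix}-\I&0\\0&\I\end{pmatrix}.
\]
For $\xi\in\R^3$, we have $A_\ast(\xi)^2=-|\xi|^2\,\one$ and $\|A_\ast(\xi)\|=|\xi|$. Here and below, $\|\cdot\|$ is the operator norm.

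\begin{notation}\label{not:alg}
From now on, we denote by
\begin{itemize}
\item $\sigma:\R\to\A$ the map $c\mapsto cA_\ast$;
\item $\alg_2$ the $C^\ast$-algebra of functions on $\A$ generated by the matrix entries of the parallel transports along all piecewise analytic paths;
\item $\alg_1$ the $C^\ast$-algebra of functions on $\R$ generated by $\sigma^\ast\alg_2$.
\end{itemize}
\end{notation}

Transports multiply under concatenation of paths. So $\alg_1$ is generated by $1$ and the entries of the transports of $cA_\ast$ along nonconstant analytic paths $\gamma:[0,T]\to\R^3$. Fix such a path and write
\[
A_\ast(\dot\gamma)=vX,\qquad X^2=-\one ,
\]
with analytic $X:[0,T]\to\su(2)$ and analytic $v:[0,T]\to\R$, where $v$ has at most finitely many zeros. If $\gamma$ has unit speed, as is assumed in \cite{F1}, simply take $v=1$. In general, divide out the finitely many zeros of $\dot\gamma$ to get $\dot\gamma=P\xi$ with a real polynomial $P$ and an analytic $\xi$ without zeros. Then take $v:=P|\xi|$ and $X:=A_\ast(\xi/|\xi|)$.

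The transport $g_c(t)\in SU(2)$ of $cA_\ast$ along $\gamma|_{[0,t]}$ depends continuously on $c$ and solves
\begin{equation}\label{eq:g}
\dot g_c=-cvX\,g_c,\qquad g_c(0)=\one .
\end{equation}

\subsection{Periodic Part}

Differentiating $X^2=-\one$ shows that $X$ and $\dot X$ anticommute. Hence
\begin{equation}\label{eq:K}
K\;:=\;\tfrac12X\dot X\;=\;\tfrac14[X,\dot X]
\end{equation}
takes values in $\su(2)$ and satisfies $KX=\frac12\dot X=-XK$.

\begin{definition}
Let $u:[0,T]\to SU(2)$ solve $\dot u=Ku$ with $u(0)=\one$, and let $s(t):=\int_0^tv$. We put
\[
w_c(t)\;:=\;u(t)\,\e^{-cs(t)X(0)}\;=\;u(t)\bigl(\cos(cs(t))\,\one-\sin(cs(t))\,X(0)\bigr)\;\in\;SU(2).
\]
\end{definition}

Neither $u$ nor $s$ depends on $c$. So, for fixed $t$, the entries of $c\mapsto w_c(t)$ are periodic and lie in $\CAP$.

\begin{lemma}
We have
\begin{equation}\label{eq:w}
\dot w_c=(K-cvX)\,w_c,\qquad w_c(0)=\one .
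\end{equation}
\end{lemma}

\begin{proof}
The derivative of $Xu$ is $(\dot X+XK)u=KXu$. So $Xu$ and $uX(0)$ both solve $\dot y=Ky$ with $y(0)=X(0)$, and they coincide. Therefore $\dot w_c=Kw_c-cv\,uX(0)\,\e^{-csX(0)}=(K-cvX)w_c$.
\end{proof}

\subsection{Remainder}

\begin{proposition}\label{prop:rem}
For each $t\in[0,T]$, the entries of $c\mapsto g_c(t)-w_c(t)$ lie in $C_0(\R)$.
\end{proposition}

\begin{proof}
By \eqref{eq:g}, \eqref{eq:w} and the product rule, every matrix-valued $C^1$ function $Y$ satisfies
\[
\frac{\dd}{\dd t}\bigl(g_c^{-1}Yw_c\bigr)=g_c^{-1}\bigl(cv[X,Y]+\dot Y+YK\bigr)w_c .
\]
Let $c\neq0$, let $\varphi$ be a real $C^1$ function on $[0,T]$, and insert $Y:=\one-\frac1cZ$ with $Z:=\frac14\varphi\dot X$. Since $[X,Z]=\varphi K$ by \eqref{eq:K}, we get
\begin{equation}\label{eq:key}
\frac{\dd}{\dd t}\Bigl(g_c^{-1}\bigl(\one-\tfrac1cZ\bigr)w_c\Bigr)
=g_c^{-1}\Bigl((1-\varphi v)K-\tfrac1c\bigl(\dot Z+ZK\bigr)\Bigr)w_c .
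\end{equation}
Integrate from $0$ to $t$. As $g_c$ and $w_c$ are unitary, $\|g_c-w_c\|=\|g_c^{-1}w_c-\one\|$, and so
\begin{equation}\label{eq:bound}
\|g_c(t)-w_c(t)\|\;\leq\;\int_0^T|1-\varphi v|\,\|K\|
\;+\;\frac1{|c|}\Bigl(2\max_{[0,T]}\|Z\|+\int_0^T\|\dot Z+ZK\|\Bigr).
\end{equation}
The last bracket does not depend on $c$. If $v$ has no zeros, the choice $\varphi:=1/v$ removes the first integral, and we are done. Otherwise, take $\varphi:=v/(v^2+\varepsilon)$ with $\varepsilon>0$. Then
\[
\limsup_{|c|\to\infty}\|g_c(t)-w_c(t)\|\;\leq\;\int_0^T\frac{\varepsilon}{v^2+\varepsilon}\,\|K\| .
\]
Since $v\neq0$ almost everywhere, the right-hand side tends to zero with $\varepsilon$ by dominated convergence.
\end{proof}

\subsection{Main Result}

\begin{theorem}[Fleischhack \cite{F1}]\label{thm:main}
With Notation \ref{not:alg}, we have
\[
\alg_1=C_0(\R)+\CAP ,
\]
the sum being direct as a sum of vector spaces. The spectrum of $\alg_1$ is the $\iota$-twisted sum $\Rq=\R\sqcup\RB$, and $\sigma$ extends uniquely to a continuous embedding $\Rq\to\spec\alg_2$.
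\end{theorem}

\begin{proof}
By Proposition \ref{prop:rem}, the entries of $g_c(T)=\bigl(g_c(T)-w_c(T)\bigr)+w_c(T)$ lie in $C_0(\R)+\CAP$. By Proposition \ref{prop:space}, we may thus regard $\alg_1$ as a unital $C^\ast$-subalgebra of $C(\Rq)$. We show that it separates points.
\begin{itemize}
\item The transport along a segment of length $\lambda$ in the $z$-direction is $\e^{-c\lambda\tau_3}=\diag(\e^{\I\lambda c},\e^{-\I\lambda c})$. Hence $\CAP\subseteq\alg_1$, and $\alg_1$ separates any two points with different images under $q$.

\item Since $\iota$ is injective, the only pairs left are $(c_0,\iota(c_0))$ and $(\infty,\iota(c_0))$ with $c_0\in\R$. Let $\gamma$ be a circular arc, so that $K\neq0$. Then \eqref{eq:g} and \eqref{eq:w} show that $g_{c_0}(t)\neq w_{c_0}(t)$ for some $t$. Choose an entry $h$ of $c\mapsto g_c(t)-w_c(t)$ with $h(c_0)\neq0$. It lies in $\alg_1$ because $\CAP\subseteq\alg_1$, and it lies in $C_0(\R)$ by Proposition \ref{prop:rem}. So $h$ is nonzero at the first point and zero at the second.
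\end{itemize}
The Stone--Weierstra\ss\ theorem gives $\alg_1=C(\Rq)$, hence $\spec\alg_1=\Rq$ with evaluation map $j$. Finally, $\sigma^\ast\alg_2$ is dense in $\alg_1$ by definition, so Proposition \ref{prop:lift} provides the embedding.
\end{proof}

\begin{remark}
The proof shows that straight segments and the initial arcs of one circle already generate $\alg_1$. Any other curved analytic path can replace the circle. This is close to an observation in \cite{Han}: one function in $C_0(\R)$ without zeros generates $C_0(\R)+\CAP$ together with the characters of $\R$.
\end{remark}

\section{Applications to Single Edges}\label{sec:appl}

In this section, $\gamma:[0,T]\to\R^3$ is analytic and has unit speed, so that $v=1$ and $s(t)=t$.

\subsection{Rate of Decay}

In \cite{F1}, the remainder is shown to be of order $1/c$. We recover this with an explicit constant.

\begin{corollary}
For all $t\in[0,T]$ and $c\neq0$,
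\[
\bigl\|g_c(t)-u(t)\,\e^{-ctX(0)}\bigr\|\;\leq\;
\frac1{4|c|}\Bigl(2\max_{[0,T]}|\ddot\gamma|+\int_0^T\bigl(|\dddot\gamma|+\tfrac12|\ddot\gamma|^2\bigr)\Bigr).
\]
\end{corollary}

\begin{proof}
Put $\varphi=1$ in \eqref{eq:bound}, and use $\|\dot X\|=2\|K\|=|\ddot\gamma|$ and $\|\ddot X\|=|\dddot\gamma|$.
\end{proof}

\subsection{Almost Periodic Transports}

Brunnemann and Fleischhack \cite[Theorem 5.1]{BF} proved that the transports along all sufficiently short initial pieces of a curved analytic edge fail to be almost periodic. They expected the same for the whole edge. The question reappears in \cite{F1} as Exception~1 of Proposition~3.1.

\begin{corollary}
All entries of $c\mapsto g_c(T)$ are almost periodic iff $\gamma$ is a straight segment.
\end{corollary}

\begin{proof}
For a segment, $g_c(T)=\e^{-cTX(0)}$. Conversely, let the entries be almost periodic. Then those of $g_c(T)-w_c(T)$ lie in $C_0(\R)\cap\CAP=\{0\}$, so that
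\[
g_c(T)=u(T)\,\e^{-cTX(0)}\qquad\text{for all }c\in\R .
\]
Setting $c=0$ gives $u(T)=\one$. By \eqref{eq:g}, we also have $g_c(T)=\one-c\int_0^TXg_c$. Comparing the derivatives at $c=0$, we find $\int_0^TX=TX(0)$, that is, $\gamma(T)-\gamma(0)=T\dot\gamma(0)$. The distance between the endpoints thus equals the length of $\gamma$, and $\gamma$ is straight.
\end{proof}

\section{Conclusions}

We close with three comments on the method and its scope.
\begin{itemize}
\item Analyticity was used only to obtain the factorization $A_\ast(\dot\gamma)=vX$. After that, it suffices that $X$ is $C^2$, that $v$ is $C^1$, and that $v\neq0$ almost everywhere. Hence Theorem \ref{thm:main} remains true if all piecewise immersed $C^3$ paths are admitted as well.

\item For a unit-speed path, conjugation by $u$ carries the normal vectors along $\gamma$ without twisting; this is Bishop's parallel frame \cite{Bishop}. The periodic part of the transport therefore depends only on the length, the initial tangent and the total rotation of this frame.

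\item We have determined only the leading term for large $|c|$, which is all that the configuration space depends on. For the higher orders we refer to \cite{BK}.
\end{itemize}

\end{document}
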